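\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\flap}{(-\Delta)^s}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of local boundary regularity for nonnegative solutions of fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Guo, Li and Ouyang on nonnegative solutions of
\[
\begin{cases}
\flap u=g, & \text{in } \Omega\cap B_4,\\
u=0, & \text{in } B_4\setminus\Omega.
\end{cases}
\]
The theorem bounds the $C^s$ norm of $u$ near a $C^{1,1}$ boundary by the local $L^\infty$ norms of $u$ and $g$. Earlier arguments rest on interior regularity theory. We use only the weak Harnack inequality and one barrier, and we prove both from the definition of the operator. The main point is that the weak Harnack inequality, applied to the increments of $u$, gives the optimal H\"older exponent directly, in the interior and at the boundary at once.
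\end{abstract}

\section{Introduction}

This paper concerns the local fractional Dirichlet problem
\begin{equation}\label{main}
\begin{cases}
\flap u=g, & \text{in } \Omega\cap B_4,\\
u=0, & \text{in } B_4\setminus\Omega,
\end{cases}
\end{equation}
where $0<s<1$ and $\Omega\subset\R^n$ is a possibly unbounded domain. The balls $B_r$ are centered at a point of $\partial\Omega$, which we take to be the origin. The operator is
\[
\flap u(x)=C_{n,s}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\]
A \emph{classical solution} is a function $u\in C^{1,1}_{loc}(\Omega\cap B_4)\cap\cL_{2s}$ that satisfies \eqref{main} pointwise, where
\[
\cL_{2s}=\Big\{u\in L^1_{loc}(\R^n)\ \Big|\ \norm{u}_{\cL_{2s}}:=\int_{\R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy<\infty\Big\}.
\]
For such a function, $\flap u$ is continuous in $\Omega\cap B_4$, so an $L^\infty$ bound on $g$ holds at every point. We do not assume that $u$ is continuous at $\partial\Omega$.

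The optimal $C^s$ regularity in bounded domains is due to Ros-Oton and Serra \cite{RS14}. They bound the solution by a barrier and then apply interior estimates, derived from those of Silvestre \cite{S07}, at every scale near the boundary. The same scheme of boundary decay followed by interior regularity is used for more general operators and domains in \cite{RS17,FR,G,GR}.

Local estimates of this kind involve the values of $u$ in all of $\R^n$, which a blow-up argument in an unbounded domain does not directly control. For nonnegative solutions, Chen, Li, Wu and Xin \cite{CLWX} obtained interior estimates involving only local norms. Guo, Li and Ouyang then proved the following boundary estimate, on which they based their a priori bounds for semilinear equations.

\begin{theorem}[{\cite[Theorem 1.1]{GLO}}]\label{thm1}
Let $0<s<1$, let $\Omega$ be a locally $C^{1,1}$ domain with $0\in\partial\Omega$, and let $g\in L^\infty(\Omega\cap B_4)$. Every nonnegative classical solution $u$ of \eqref{main} satisfies
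\[
\norm{u}_{C^s(\Omega\cap B_{1/2})}\le C\big(\norm{g}_{L^\infty(\Omega\cap B_4)}+\norm{u}_{L^\infty(\Omega\cap B_4)}\big),
\]
with $C$ depending only on $n$, $s$ and the local $C^{1,1}$ norm of $\partial\Omega$. In particular, $u\in C^s(\Omega\cap B_{1/2})$ whenever the right-hand side is finite.
\end{theorem}

The proof in \cite{GLO} splits $u$ into a potential and a Poisson integral in each interior tangent ball. It first reaches the exponent $\min\{s,1-s\}$ and then raises it to $s$ by a bootstrap. It also quotes the global $C^s$ estimate of \cite{RS14}, the interior estimate of \cite{CLWX}, and the weak Harnack inequality of \cite{RS19}. The same decomposition and bootstrap are used for the half space in \cite{CGW}; see also the survey \cite{CGL}.

A quicker derivation from the literature is to bound $\norm{u}_{\cL_{2s}}$ by the weak Harnack inequality, truncate $u$, and invoke a local form of the theorem of \cite{RS14}. This leaves most of the work inside the quoted theorem. Written out in full, that route needs the weak Harnack inequality, a barrier, a comparison principle valid for $u$, interior H\"older estimates, and an argument that rescales these estimates and patches them together. We show that \emph{the first two ingredients suffice}.

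The idea is to use the weak Harnack inequality three times.
\begin{enumerate}
\item Applied to $u$, it bounds the tail, so that $u$ may be truncated.
\item Applied to the gap between $u$ and the barrier, it gives $u\le C\dist(\cdot,\Omega^c)^s$.
\item Applied to the gap between the increment $u(x)-u(x+h)$, suitably localized, and its supremum $m(h)$, it gives
\[
m(h)\le \tfrac12\,m(2h)+C|h|^s.
\]
\end{enumerate}
Summing a geometric series then yields $m(h)\le C|h|^s$, which is the theorem. The argument is the same for all $n\ge1$ and $0<s<1$. It uses no Green function, Poisson kernel, existence theorem or interior regularity estimate.

\begin{remark}
Several ingredients come from earlier work. Lemma \ref{harnack} and its proof are essentially those of \cite[Theorem 2.2]{RS19}, and the use of a bump function there goes back to \cite{S06}. The tail is bounded in the same way in \cite{GLO}. Truncation and barriers on exterior balls appear in \cite{RS14}, and comparing a power of the distance with the half-space profile is standard \cite{RS17,FR}.

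The simplification comes mainly from the third step, which we have not found in the literature in this form. It combines three familiar devices: using the equation satisfied by increments \cite{CS}, maximizing a penalized difference \cite{IL,BCI}, and Marchaud's comparison of the steps $h$ and $2h$ \cite{M}.
\end{remark}

Section 2 contains the proof of Theorem \ref{thm1}. It needs one classical identity, the $s$-harmonicity of $(x_n)_+^s$ in the half space, which is verified in the Appendix.

\section{Local H\"older Regularity up to the Boundary}

Throughout this section, $\eta\in C_c^\infty(B_1)$ is a fixed function with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. We start with the weak Harnack inequality.

\begin{lemma}\label{harnack}
Let $f\in C^{1,1}_{loc}(B_r(x))\cap\cL_{2s}$ be nonnegative in $\R^n$, and suppose that $\flap f\ge-A$ in $B_r(x)$, where $A\ge0$. Then, with $C=C(n,s)$,
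\begin{equation}\label{wh1}
r^{2s}\int_{\R^n}\frac{f(z)}{(r+|z-x|)^{n+2s}}\,dz\le C\big(f(x)+Ar^{2s}\big).
\end{equation}
In particular,
\begin{equation}\label{wh2}
r^{-n}\int_{B_{2r}(x)}f\le C\big(f(x)+Ar^{2s}\big).
\end{equation}
\end{lemma}

\begin{proof}
By translation and scaling, take $x=0$ and $r=1$. The function $F=f-f(0)\eta$ vanishes at $0$ and is nonnegative outside the support of $\eta$. It therefore attains its minimum over $\R^n$ at some $y\in B_1$, and $F(y)\le0$. Thus $F(z)-F(y)\ge F_+(z)$ for every $z$, and
\[
A+Cf(0)\ge-\flap F(y)\ge C_{n,s}\int_{\R^n}\frac{F_+(z)}{(1+|z|)^{n+2s}}\,dz.
\]
Since $f\le F_++f(0)$, this proves \eqref{wh1}.
\end{proof}

The barrier is the $s$-th power of the distance to a large ball, cut off at height one.

\begin{lemma}\label{barrier}
There are $c_0>0$ and $R_0\ge1$, depending only on $n$ and $s$, such that for $R\ge R_0$ the function $\psi_R(x)=\min\{1,(|x|-R)_+^s\}$ satisfies
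\[
\flap\psi_R\ge c_0\quad\text{in }\{R<|x|<R+1\}.
\]
\end{lemma}

\begin{proof}
By rotation, take $x=(R+t)e_n$ with $0<t<1$, so that $\psi_R(x)=t^s$. Subtracting the half-space identity \eqref{flat} from the definition of $\flap\psi_R(x)$ gives
\begin{equation}\label{diff}
\flap\psi_R(x)=C_{n,s}\,P.V.\int_{\R^n}\frac{(t+z_n)_+^s-\psi_R(x+z)}{|z|^{n+2s}}\,dz.
\end{equation}
The numerator is at least $(z_n)_+^s-1$. Hence the region $|z|>T$ contributes at least $cT^{-s}-CT^{-2s}$, with $c>0$. Fix $T=T(n,s)$ so that this number is positive, and call it $2c_0$.

For $|z|<T$ we use
\[
|x+z|-R\le t+z_n+\frac{|z|^2}{2R},\qquad (a+b)_+^s\le a_+^s+b|a|^{s-1}\quad(a\ne0,\ b\ge0).
\]
The first inequality follows from $2|x||x+z|\le|x|^2+|x+z|^2$. The second follows from concavity if $a>0$, and from $b^s\le b|a|^{s-1}$ if $a<0<a+b$. Together they show that the numerator in \eqref{diff} is at least $-|z|^2|t+z_n|^{s-1}/(2R)$.

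In $B_T$ we have $|z|^{2-n-2s}\le C|z|^{1-n-s^2}$, because $(1-s)^2\ge0$. Integrating first in $z_1,\dots,z_{n-1}$, we obtain
\[
\int_{B_T}|z|^{2-n-2s}|t+z_n|^{s-1}\,dz\le C\int_{-T}^T|\tau|^{-s^2}|t+\tau|^{s-1}\,d\tau\le C.
\]
The bound is uniform in $t$, since the last integrand is at most $|\tau|^{-\gamma}+|t+\tau|^{-\gamma}$ with $\gamma=1-s+s^2<1$. Therefore $\flap\psi_R(x)\ge2c_0-C/R$, which is at least $c_0$ for large $R$.
\end{proof}

We need only the following property of the domain, for some $\rho\in(0,1/4]$.
\begin{itemize}
\item[$(\mathrm B_\rho)$] Each point of $\partial\Omega\cap B_3$ lies on the boundary of an open ball of radius $\rho$ disjoint from $\Omega$, and $\Omega\cap B_4$ contains a ball of radius $\rho$.
\end{itemize}
A locally $C^{1,1}$ domain has interior and exterior tangent balls at all points of $\partial\Omega\cap B_3$, with a radius determined by its $C^{1,1}$ charts there. So it satisfies $(\mathrm B_\rho)$, and Theorem \ref{thm1} is contained in the next statement.

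\begin{theorem}\label{thm2}
Let $\Omega$ be an open set satisfying $(\mathrm B_\rho)$, with $0\in\partial\Omega$. Let $u$ be a nonnegative classical solution of \eqref{main}, with $u$ and $g$ bounded in $\Omega\cap B_4$. Then
\[
\norm{u}_{C^s(B_{1/2})}\le C(n,s,\rho)\big(\norm{g}_{L^\infty(\Omega\cap B_4)}+\norm{u}_{L^\infty(\Omega\cap B_4)}\big).
\]
\end{theorem}

\begin{proof}
By homogeneity, assume that $u\le1$ and $|g|\le1$ in $\Omega\cap B_4$. All constants below depend only on $n$, $s$ and $\rho$. Write $d(x)=\dist(x,\Omega^c)$, and note that $d(x)\le|x|$.

\medskip
\noindent\emph{Step 1. Truncation.}
Applying \eqref{wh1} to $u$ in a ball of radius $\rho$ contained in $\Omega\cap B_4$, we get $\norm{u}_{\cL_{2s}}\le C$. Let $v=u\chi_{B_4}$. For $x\in\Omega\cap B_3$,
\[
\flap v(x)=g(x)+C_{n,s}\int_{|y|\ge4}\frac{u(y)}{|x-y|^{n+2s}}\,dy,
\]
and $|x-y|\ge|y|/4$ in the integral. Hence, for some constant $\Lambda$,
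\begin{equation}\label{v}
0\le v\le1\ \text{ in }\R^n,\qquad v=0\ \text{ in }\Omega^c,\qquad|\flap v|\le\Lambda\ \text{ in }\Omega\cap B_3.
\end{equation}

\medskip
\noindent\emph{Step 2. Decay at the boundary.}
Fix $\delta\in(0,\rho/R_0]$ with $c_0\delta^{-2s}\ge\Lambda$, and put $K=\delta^{-s}$. We claim that
\begin{equation}\label{decay}
v\le Kd^s\quad\text{in }B_1.
\end{equation}
Let $x\in\Omega\cap B_1$, and let $p$ be a point of $\partial\Omega$ nearest to $x$. Then $|p|<2$, so there is an exterior ball $B_\rho(a)$ at $p$. Set
\[
\Psi(y)=\psi_{\rho/\delta}\Big(\frac{y-a}{\delta}\Big)=\min\big\{1,K(|y-a|-\rho)_+^s\big\},\qquad D=\Omega\cap B_{\rho+\delta}(a).
\]
Since $\Psi(x)\le K|x-p|^s=Kd(x)^s$, it suffices to show that $v\le\Psi$.

Outside $D$ this holds because $v=0$ or $\Psi=1$. Moreover, $\overline D\subset B_3$ and $D\subset\{\rho<|y-a|<\rho+\delta\}$. So Lemma \ref{barrier} and \eqref{v} give $\flap\Psi\ge\Lambda\ge\flap v$ in $D$. Suppose that $\mu=\sup_{\R^n}(v-\Psi)>0$. Then $f=\mu-(v-\Psi)$ is nonnegative and satisfies
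\[
\flap f\ge0\ \text{ in }D,\qquad f\ge\mu\ \text{ in }D^c,\qquad\inf_Df=0.
\]
Take any $y\in D$, and let $r=\dist(y,\partial D)\le\rho$. A point of $\partial D$ nearest to $y$ lies on $\partial\Omega\cap B_3$ or on $\partial B_{\rho+\delta}(a)$. In either case it lies on the boundary of a ball of radius $r/2$ disjoint from $D$. This ball is contained in $B_{2r}(y)$, so \eqref{wh2} gives $\mu\le Cf(y)$. This contradicts $\inf_Df=0$ and proves \eqref{decay}.

\medskip
\noindent\emph{Step 3. Increments.}
For $h\in\R^n\setminus\{0\}$, define
\[
w_h(z)=v(z)-v(z+h)-\big(1-\eta(z)\big),\qquad m(h)=\sup_{\R^n}\,(w_h)_+\in[0,1].
\]
Two consecutive increments of step $h$ add up to one of step $2h$. Since $1-\eta\ge0$, it follows that
\begin{equation}\label{add}
w_h(z)+w_h(z+h)\le w_{2h}(z)\le m(2h)\quad\text{for all }z\in\R^n.
\end{equation}
We claim that
\begin{equation}\label{rec}
m(h)\le\tfrac12\,m(2h)+C|h|^s.
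\end{equation}

Put $r=|h|$. If $m(h)\le K(2r)^s$, there is nothing to prove. Otherwise, let $x$ be any point with $w_h(x)>K(2r)^s$. Then $x\in B_1$, because $w_h\le0$ outside $B_1$. As $w_h\le v$, the decay estimate \eqref{decay} forces
\[
2r<d(x)<1.
\]
Thus $B_{2r}(x)\subset\Omega\cap B_2$, and \eqref{v} applies at both $z$ and $z+h$ when $z\in B_r(x)$. The nonnegative function $f=m(h)-w_h$ therefore satisfies $\flap f\ge-C$ in $B_r(x)$. By \eqref{add},
\[
2m(h)-m(2h)\le f(z)+f(z+h).
\]
Averaging over $z\in B_r(x)$ and using \eqref{wh2}, we find
\[
2m(h)-m(2h)\le\frac{2}{|B_r|}\int_{B_{2r}(x)}f\le C\big(m(h)-w_h(x)+r^{2s}\big).
\]
We may choose $x$ with $w_h(x)$ arbitrarily close to $m(h)$, and $r^{2s}\le r^s$ since $r<1$. This proves \eqref{rec}.

Now apply \eqref{rec} to $h,2h,\dots,2^{k-1}h$ and use $m\le1$:
\[
m(h)\le2^{-k}+C|h|^s\sum_{j=0}^{k-1}2^{-j(1-s)}.
\]
Letting $k\to\infty$ gives $m(h)\le C|h|^s$. Hence, for distinct $x,y\in B_{1/2}$,
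\[
u(x)-u(y)=w_{y-x}(x)\le C|x-y|^s.
\]
Exchanging $x$ and $y$, and recalling that $0\le u\le1$ in $B_{1/2}$, we obtain Theorem \ref{thm2} and with it Theorem \ref{thm1}.
\end{proof}

\section{Appendix}

The following identity is classical; see, for example, \cite[Proposition 3.1]{RS14}. We include a proof so that the paper depends on no outside result.

\begin{lemma}
For every $t>0$,
\begin{equation}\label{flat}
P.V.\int_{\R^n}\frac{t^s-(t+z_n)_+^s}{|z|^{n+2s}}\,dz=0.
\end{equation}
\end{lemma}

\begin{proof}
Pairing $z$ with $-z$ makes the integral absolutely convergent, so we may integrate along each line $z=r\theta$, $r\in\R$, separately. Lines with $\theta_n=0$ contribute nothing. On any other line, the substitution $\tau=1+r\theta_n/t$ gives a multiple of $\lim_{\varepsilon\to0}I_\varepsilon$, where
\[
I_\varepsilon=\int_{|1-\tau|>\varepsilon}\frac{1-\tau_+^s}{|1-\tau|^{1+2s}}\,d\tau.
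\]
Integration by parts yields
\[
I_\varepsilon=\frac{2-(1-\varepsilon)^s-(1+\varepsilon)^s}{2s\,\varepsilon^{2s}}
+\frac12\Big(\int_0^{1-\varepsilon}-\int_{1+\varepsilon}^\infty\Big)\frac{\tau^{s-1}}{|1-\tau|^{2s}}\,d\tau.
\]
The first term is $O(\varepsilon^{2-2s})$. The substitution $\tau\mapsto1/\tau$ turns the integral over $(1+\varepsilon,\infty)$ into the integral of the same function over $(0,\frac1{1+\varepsilon})$. The two integrals thus cancel except on $(1-\varepsilon,\frac1{1+\varepsilon})$. This interval has length at most $\varepsilon^2$, and the integrand there is $O(\varepsilon^{-2s})$. Hence $I_\varepsilon\to0$.
\end{proof}

\end{document}
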